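\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{stassump}{Standing assumption}

\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lip}[1]{\|#1\|_{\mathrm{Lip}}}

\title{Curvature and concentration of empirical means:\\
a short proof of the Joulin--Ollivier estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Gaussian--exponential concentration theorem of
Joulin and Ollivier for empirical means of positively curved Markov chains,
including the case of an unbounded diffusion constant. We apply the usual
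exponential martingale inequality to the empirical sum plus a multiple of the
accumulated local variance, so that the random variance term cancels. The
outcome is a single Bernstein inequality, which implies the original theorem
with better constants.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A Markov chain Monte Carlo computation replaces an integral $\pi(f)$ by a time
average along a chain $(X_k)_{k\geq0}$ which leaves $\pi$ invariant. With a
burn-in of length $T_0$ and a sample of length $T$, the estimator is
\[
\hat\pi(f):=\frac1T\sum_{k=T_0+1}^{T_0+T}f(X_k).
\]
Joulin and Ollivier \cite{JO} obtained explicit confidence intervals for it when
$f$ is Lipschitz and the chain has positive curvature in the sense of
\cite{Oll}. Their main result \cite[Theorem~5]{JO} gives Gaussian, then
exponential, tails from any starting point. It requires neither reversibility
nor a uniform bound on the variance of a step: this variance only has to be
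controlled by a Lipschitz function $S$ of the current position.

The purpose of this note is to prove that theorem more simply. For a sum $G$ of
Lipschitz functions of the $X_k$, the standard martingale computation gives
\[
\E\exp(G-\E G-aA)\leq1,\qquad A=\sum_k S(X_k),
\]
where $a$ depends on $G$ only through a bound on the Lipschitz constants. The
obstacle is that $A$ is random. But $A$ is itself a sum of Lipschitz functions
of the $X_k$. We may therefore take $G=\lambda T\hat\pi(f)+aA$, and then $A$
drops out, leaving only its expectation. Markov's inequality finishes the proof.
The same martingale also gives the variance bounds of \cite{JO}.

The tools are classical. The exponential supermartingale is the one behind
Freedman's inequality \cite{Fre}, and Doob martingales have been used for
contracting chains by Luczak \cite{Luc}, Dedecker and Fan \cite{DF} and Pepin
\cite{Pep}, among others. The idea that a Lipschitz variance bound can be
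absorbed into the test function is due to Ollivier \cite[Theorem~33]{Oll}. There
and in \cite{JO}, the absorption takes place at every step of an induction. Our
contribution is to replace these inductions by one substitution. It is related
in spirit to self-bounding arguments \cite{BLM,Pep}, although here $A$ need not
be dominated by the functional under study.

Paulin \cite{Pau} extended the results of \cite{JO} to multi-step curvature,
with an improved dependence on long burn-in periods, and Zanetti
\cite[Appendix~B]{Zan} adapted the inductive method to matrix observables of
inhomogeneous chains. Bernstein inequalities are also known under spectral
assumptions \cite{Lez,GGW}. These involve the density of the initial law with
respect to $\pi$, and so do not contain the theorem considered here.

\section{Setting and statement of the results}

\subsection{Notation}

\paragraph{Markov chains and curvature.}
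We keep the framework of \cite{JO}. The state space $(\X,d)$ is Polish, and
$(P_y)_{y\in\X}$ is a measurable transition kernel such that each $P_y$ has a
finite first moment. We write $Pg(y):=\int g\,dP_y$, and use $\Pb_x$, $\E_x$,
$\Var_x$ for the chain with $X_0=x$. The Lipschitz constant of $g$ is $\lip g$.
The distance $W_1(\mu,\nu)$ is the infimum of $\int d(y,z)\,\xi(dy,dz)$ over the
couplings $\xi$ of $\mu$ and $\nu$.

\begin{stassump}
For some $\kappa\in(0,1]$ and all $y,z\in\X$,
\[
W_1(P_y,P_z)\leq(1-\kappa)\,d(y,z).
\]
\end{stassump}

Integrating the increments of $g$ against a coupling of $P_y$ and $P_z$ gives
\begin{equation}\label{eq:contract}
\lip{Pg}\leq(1-\kappa)\lip g .
\end{equation}
In particular, if $g$ is Lipschitz then $P^k|g|$ is finite, so that $g(X_k)$ is
integrable under $\Pb_x$.

\paragraph{Invariant measure and eccentricity.}
Under the standing assumption the chain has a unique invariant probability
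measure $\pi$, which has a finite first moment \cite[Corollary~21]{Oll}. This
fact is needed to state the results, and it is the only one we import. The
eccentricity of $x$ is $E(x):=\int d(x,y)\,\pi(dy)$. By invariance and
\eqref{eq:contract},
\begin{equation}\label{eq:ergodic}
|P^kg(x)-\pi(g)|=\Bigl|\int\bigl(P^kg(x)-P^kg(y)\bigr)\pi(dy)\Bigr|
\leq(1-\kappa)^kE(x)\lip g .
\end{equation}

\paragraph{Local variance and granularity.}
The diffusion constant $\sigma(y)$ and the local dimension $n_y$ of \cite{JO}
enter only through the ratio $\sigma(y)^2/n_y$. By their definitions, this ratio
and the granularity $\sigma_\infty$ are
\[
\frac{\sigma(y)^2}{n_y}=\sup_{\lip g\leq1}\Var_{P_y}g,
\qquad
\sigma_\infty=\frac12\sup_{y\in\X}\operatorname{diam}\operatorname{Supp}P_y .
\]
Throughout, $S:\X\to[0,\infty)$ is a function and $C\geq0$ a constant such that
\begin{equation}\label{eq:S}
\lip S\leq C,\qquad \frac{\sigma(y)^2}{n_y\kappa}\leq S(y)\quad\text{for all }y\in\X .
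\end{equation}

\subsection{Results}

Fix a starting point $x$, integers $T\geq1$ and $T_0\geq0$, and a nonconstant
Lipschitz function $f$. The proofs are in Section~\ref{sec:proofs}.

\paragraph{Bias and variance.}
For completeness we first recover the estimates of \cite{JO} on the first two
moments. They do not require $\sigma_\infty$ to be finite, and they are not used
for concentration.

\begin{prop}[Bias and variance of empirical means]\label{prop:moments}
Let $\varepsilon=0$ if $T_0=0$, and $\varepsilon=1$ otherwise. Then
\begin{align*}
|\E_x\hat\pi(f)-\pi(f)|&\leq\frac{(1-\kappa)^{T_0+1}}{\kappa T}E(x)\lip f,\\
\Var_x\hat\pi(f)&\leq\frac{\lip f^2}{\kappa T}
\biggl[\Bigl(1+\frac{\varepsilon}{\kappa T}\Bigr)\pi(S)
+\frac{(1+\varepsilon)C(1-\kappa)^{T_0}}{\kappa T}E(x)\biggr].
\end{align*}
\end{prop}

These are Proposition~1 and Theorem~3 of \cite{JO}. Theorem~2 of that paper is
the case of constant $S$.

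\paragraph{Concentration.}
The relevant variance parameter is the same as in \cite{JO}:
\[
V_x^2:=\frac1{\kappa T}\Bigl(1+\frac{T_0}T\Bigr)\pi(S)+\frac{CE(x)}{\kappa^2T^2}.
\]
If $V_x$ or $\sigma_\infty$ vanishes, then $\hat\pi(f)$ is almost surely
constant (see Section~\ref{sec:main}). We leave these trivial cases aside.

\begin{theorem}[Concentration of empirical means, Bernstein form]\label{thm:main}
Suppose that $\sigma_\infty<\infty$. For every $r>0$,
\begin{equation}\label{eq:main}
\Pb_x\biggl(\frac{|\hat\pi(f)-\E_x\hat\pi(f)|}{\lip f}\geq r\biggr)
\leq2\exp\biggl(-\frac{r^2}{2V_x^2+2(C+\frac23\sigma_\infty)\,r/(\kappa T)}\biggr).
\end{equation}
\end{theorem}

The factor $2$ in front of $V_x^2$ cannot be lowered. Indeed, for independent
random signs and $T_0=0$ we have $\kappa=1$, $S=1$ and $V_x^2=1/T$, and the
central limit theorem applies.

\begin{cor}[Concentration of empirical means, Joulin--Ollivier form]\label{cor:JO}
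Suppose that $\sigma_\infty<\infty$. Put $M:=\max\{2C,3\sigma_\infty\}$ and
$r_{\max}:=4V_x^2\kappa T/M$. Then
\[
\Pb_x\biggl(\frac{|\hat\pi(f)-\E_x\hat\pi(f)|}{\lip f}\geq r\biggr)\leq
\begin{cases}
2e^{-r^2/(16V_x^2)},&0<r<r_{\max},\\[2pt]
2e^{-\kappa Tr/(4M)},&r\geq r_{\max}.
\end{cases}
\]
\end{cor}

This is exactly Theorem~5 of \cite{JO}. Theorem~4 of that paper is the case
$C=0$, with $S$ equal to the constant $\sup_y\sigma(y)^2/(n_y\kappa)$.

\paragraph{Comparison to the original proof.}
The proof in \cite{JO} imports a one-step Laplace estimate
\cite[Lemma~38]{Oll} and a Lipschitz bound on conditional expectations
\cite[Lemma~3.2]{Jou}. It then runs two inductions, one for the burn-in
\cite[Lemma~10]{JO} and one backwards through the sample. Each step adds a
multiple of $S$ to the function in the exponent, and the modified function must
be shown to remain admissible for the next step.

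Below, the counterparts of the two imported lemmas are proved on the spot, by a
Taylor expansion and a geometric series. The only iteration is the
supermartingale property, for functions fixed in advance, and it makes no use of
the regularity of $S$. The burn-in needs no separate treatment. The two proofs
are nevertheless related: expanding the functions $h_k$ of
Section~\ref{sec:proofs} for our choice of $G$ gives sums of iterates of $f$ and
$S$ like those built step by step in \cite{JO}. The substitution spares us from
computing or tracking them.

\section{Examples}

We return to two examples of \cite{JO} to show the effect on the constants. In
both, $T_0=0$.

\subsection{The discrete cube}

Equip $\{0,1\}^K$ with the Hamming distance, and at each step replace a
uniformly chosen coordinate by a fair bit. Using the same coordinate and the
same bit for two copies of the chain gives $\kappa=1/K$. The chain moves with
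probability $1/2$, and then by distance $1$. So $\sigma_\infty\leq1$, and we can
take $S=K/2$ and $C=0$. If $f$ is the proportion of zeros, then $\lip f=1/K$ and
Theorem~\ref{thm:main} gives
\[
\Pb_x\bigl(|\hat\pi(f)-\E_x\hat\pi(f)|\geq r\bigr)
\leq2\exp\Bigl(-\frac{Tr^2}{1+4r/3}\Bigr).
\]
The Gaussian bound in \cite[Section~2.1]{JO} is $2e^{-Tr^2/8}$.

\subsection{The binomial chain}

Now let the new bit equal $1$ with probability $\theta/K$, where $0<\theta<K$,
and record only the number $y$ of ones. This chain on $\{0,\dots,K\}$ is the
approximation of the $M/M/\infty$ queue used in \cite[Section~2.3]{JO}. The same
coupling, started from ordered configurations, gives $\kappa=1/K$. The chain
leaves $y$ with probability at most $(\theta+y)/K$, so we can take
$S(y)=\theta+y$ and $C=1$. Moreover $\sigma_\infty\leq1$, $\pi(S)=2\theta$ and
$E(x)\leq\theta+x$. With $\tau:=T/K$ and $f$ any $1$-Lipschitz function,
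\[
\Pb_x\bigl(|\hat\pi(f)-\E_x\hat\pi(f)|\geq r\bigr)
\leq2\exp\Bigl(-\frac{\tau r^2}{4\theta+2(\theta+x)/\tau+10r/3}\Bigr).
\]
For fixed $\tau$ this is uniform in $K$, although $\sup S$ grows with $K$.

\section{Proofs}\label{sec:proofs}

Put $N:=T_0+T$, let $\F_k$ be the $\sigma$-field generated by $X_0,\dots,X_k$,
and normalize $\lip f=1$. We start by writing down the Doob martingale of a sum
\[
G=\sum_{k=0}^Ng_k(X_k)
\]
of Lipschitz functions. Set
\[
h_k:=\sum_{j=k}^NP^{j-k}g_j,\qquad D_k:=h_k(X_k)-Ph_k(X_{k-1}).
\]
Given $\F_{k-1}$, the point $X_k$ has law $P_{X_{k-1}}$, whose support has
diameter at most $2\sigma_\infty$. Together with \eqref{eq:S}, this gives
\begin{equation}\label{eq:increments}
\E_x[D_k\mid\F_{k-1}]=0,\qquad
\E_x[D_k^2\mid\F_{k-1}]\leq\kappa\lip{h_k}^2S(X_{k-1}),\qquad
|D_k|\leq2\sigma_\infty\lip{h_k}
\end{equation}
almost surely. Since $g_k=h_k-Ph_{k+1}$, with $h_{N+1}=0$, we have
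$G=h_0(x)+D_1+\dots+D_N$. Hence
\begin{equation}\label{eq:doob}
G-\E_xG=\sum_{k=1}^ND_k .
\end{equation}

\subsection{Proof of Proposition \ref{prop:moments}}

For the bias, average \eqref{eq:ergodic} over $T_0<k\leq N$. For the variance,
take $G=\hat\pi(f)$ and write $\rho:=1-\kappa$. By \eqref{eq:contract},
$\lip{h_{j+1}}\leq\rho^{(T_0-j)^+}/(\kappa T)$. The $D_k$ are orthogonal, so
\eqref{eq:increments} and \eqref{eq:ergodic} yield
\[
\Var_x\hat\pi(f)\leq\frac1{\kappa T^2}\sum_{j=0}^{N-1}\rho^{2(T_0-j)^+}
\bigl(\pi(S)+\rho^jCE(x)\bigr).
\]
The claim follows from
\[
\sum_{j=0}^{N-1}\rho^{2(T_0-j)^+}\leq T+\frac\varepsilon\kappa,
\qquad
\sum_{j=0}^{N-1}\rho^{2(T_0-j)^++j}
=\rho^{T_0}\sum_{j=0}^{N-1}\rho^{|j-T_0|}
\leq\frac{(1+\varepsilon)\rho^{T_0}}\kappa .
\]

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

Write
\[
F:=\sum_{k=T_0+1}^Nf(X_k),\qquad A:=\sum_{k=0}^{N-1}S(X_k),\qquad
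\beta:=\tfrac23\sigma_\infty,\qquad m:=\kappa T^2V_x^2 .
\]
By \eqref{eq:ergodic},
\[
\E_xA\leq N\pi(S)+CE(x)/\kappa=m .
\]
If $m=0$ or $\sigma_\infty=0$, then \eqref{eq:increments} and \eqref{eq:doob}
show that $F$ is almost surely constant, as announced. So assume $m>0$. The next
lemma is the usual Bernstein--Freedman computation.

\begin{lem}\label{lem:exp}
Let $t>0$ satisfy $\beta t<\kappa$, and put $a:=t^2/(2(\kappa-\beta t))$. If
$g_0,\dots,g_N$ are $t$-Lipschitz, then
\[
\E_x\exp(G-\E_xG-aA)\leq1 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:contract}, $\lip{h_k}\leq t\sum_{j\geq0}(1-\kappa)^j=t/\kappa$.
Thus $|D_k|/3\leq\beta t/\kappa<1$ by \eqref{eq:increments}. Since
$j!\geq2\cdot3^{j-2}$ for $j\geq2$, we have $e^u\leq1+u+u^2/(2(1-|u|/3))$ for
$|u|<3$. Using \eqref{eq:increments} again,
\[
\E_x[e^{D_k}\mid\F_{k-1}]\leq1+\frac{(t^2/\kappa)\,S(X_{k-1})}{2(1-\beta t/\kappa)}
\leq e^{aS(X_{k-1})}.
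\]
So $\exp\sum_{k=1}^n\bigl(D_k-aS(X_{k-1})\bigr)$ is a supermartingale starting
from $1$. Take $n=N$ and use \eqref{eq:doob}.
\end{proof}

Let $t$ and $a$ be as in the lemma, and suppose that $\lambda:=t-Ca$ is
positive. We apply the lemma to
\[
G:=\lambda F+aA .
\]
This is allowed, because the summands
$g_k=\lambda f\,\mathbf 1_{\{k>T_0\}}+aS\,\mathbf 1_{\{k<N\}}$ have Lipschitz
constant at most $\lambda+Ca=t$. Now $G-\E_xG-aA=\lambda(F-\E_xF)-a\,\E_xA$, and
therefore
\[
\E_xe^{\lambda(F-\E_xF)}\leq e^{am}.
\]

Given $R>0$, put $w:=m+CR$. Markov's inequality gives
\[
\Pb_x(F-\E_xF\geq R)\leq e^{am-\lambda R}=e^{aw-tR}.
\]
Choose $t:=\kappa R/(w+\beta R)$. Then $\beta t<\kappa$ and $a=tR/(2w)$. In
particular $Ca\leq t/2$, so $\lambda$ is indeed positive. We conclude that
\[
\Pb_x(F-\E_xF\geq R)\leq e^{-tR/2}
=\exp\Bigl(-\frac{\kappa R^2}{2m+2(C+\beta)R}\Bigr).
\]
Taking $R=Tr$ and adding the same bound for $-f$ proves \eqref{eq:main}.\qed

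\subsection{Proof of Corollary \ref{cor:JO}}

Put $u:=Mr/(\kappa T)$. Since $C+\frac23\sigma_\infty\leq M$, the denominator in
the exponent of \eqref{eq:main} is at most $2V_x^2+2u$. If $r<r_{\max}$, then
$u<4V_x^2$ and the denominator is at most $10V_x^2\leq16V_x^2$. If
$r\geq r_{\max}$, then $V_x^2\leq u/4$ and the denominator is at most
$5u/2\leq4u$, while $r^2/(4u)=\kappa Tr/(4M)$.\qed

\end{document}
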